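\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemm}[Thm]{Lemma}
\newtheorem{coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[Thm]{Remark}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\hop}{\mathsf{t}}

\title{\textsf{Long-range charge order in the Holstein and Holstein--Hubbard models at strong and weak coupling}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove staggered long-range charge order at low temperature in the half-filled Holstein--Hubbard model with dispersionless quantum phonons, in two or more dimensions. No nearest-neighbor repulsion is needed. At strong coupling the order is nearly saturated on a temperature range of optimal size. For the Holstein model we obtain order at every positive value of the dimensionless coupling, provided that the phonon frequency lies below a quantitative threshold.
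\end{abstract}

\section{Introduction}

A half-filled band on the hypercubic lattice is expected to form a charge-density wave when it is coupled to lattice vibrations. The standard setting for this effect is the Holstein model. None of its interaction terms favors an alternating charge. The order has to be generated by the motion of the electrons, and it has to survive the zero-point motion of the phonons.

Write $t$ for the hopping amplitude, $\omega$ for the phonon frequency, $V$ for the nearest-neighbor repulsion and $\nu$ for the dimension. The closest earlier results are the following.
\begin{itemize}
\item For \emph{classical} phonons, Lebowitz and Macris \cite{LM}, building on Kennedy and Lieb \cite{KL}, found the ground states at all couplings. They proved low-temperature order at large coupling.
\item Macris and Piguet \cite{MP} treated quantum phonons at strong coupling. They need a curved phonon branch and, on the square and cubic lattices, a flux $\pi$ per plaquette. They left the flat branch as an open problem.
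\item For the flat branch, Miyao \cite{M16} gave a criterion for charge order when $\nu\ge3$ and $V\gg t$ (see Remark \ref{RemSource}). Later he extended the Pirogov--Sinai analysis of \cite{BK} to this model, for $V>0$, small $t$ and large $\omega$ \cite{M23}. That work also covers other chemical potentials and proves exponential clustering.
\item Mishra and Senthilkumar \cite{MS} recently obtained order in the strongly attractive Hubbard model, which is the formal limit $\omega=\infty$. They use a continuous symmetry that is absent at finite $\omega$.
\end{itemize}
In \cite{MP,M16,M23}, an explicit intersite interaction selects the ordered pattern. We remove the need for it, and we also reach couplings that are arbitrarily weak compared with $t$. To our knowledge, this is the first proof of long-range order in the Holstein model itself with quantum phonons.

Our method is a Peierls argument based on the Gibbs variational principle. If a contour were not rare, we could tilt the Gibbs state towards it at a small cost in free energy. Erasing the contour would then push the free energy below its minimum. Exponential localization entered the quantum Peierls argument in the work of Fr\"ohlich and Lieb \cite{FL}. A recent version with truncated symmetries is due to Yin and Lucas \cite{YL}, and exponential tilts are combined with relative entropy in \cite{MS}.

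The main task is to erase a contour with a net gain of energy. At strong coupling we exploit the second-order exchange computed by Hirsch and Fradkin \cite{HF}. At arbitrary coupling we write the Holstein Hamiltonian, apart from the phonon kinetic energy, as a sum of quasi-local squares. This identity is an operator counterpart of the concavity argument of \cite{KL,LM}.

Section \ref{SecMain} states the results, and Section \ref{SecPeierls} sets up the Peierls argument. Sections \ref{SecStrong} and \ref{SecWeak} prove the two theorems. Appendix \ref{AppContour} counts contours, and Appendix \ref{AppGap} derives the corollary for the Holstein model.

\section{Main results}\label{SecMain}

Let $\nu\ge2$, and regard $\Lambda=[-L,L)^\nu\cap\mathbb Z^\nu$ as a torus with origin $o$ and graph distance $d$. Put $\ve_x=(-1)^{x_1+\dots+x_\nu}$. Let $c_{x\sigma}$ ($\sigma=\uparrow,\downarrow$) and $b_x$ be the electron and phonon annihilation operators. Set $n_{x\sigma}=c_{x\sigma}^*c_{x\sigma}$ and $q_x=n_{x\uparrow}+n_{x\downarrow}-1$. The Hamiltonian is
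\begin{align}
H&=T+U\sum_xq_x^2+V\sum_{\la x;y\ra}q_xq_y+g\sum_xq_x(b_x+b_x^*)+\omega\sum_xb_x^*b_x,\\
T&=\sum_{\la x;y\ra}T_{xy},\qquad T_{xy}=-t\sum_\sigma(c_{x\sigma}^*c_{y\sigma}+c_{y\sigma}^*c_{x\sigma}),
\end{align}
where each nearest-neighbor bond is counted once. We assume $t,\omega>0$, $g\in\mathbb R\setminus\{0\}$ and $U,V\ge0$. The Holstein model is the case $U=V=0$.

The Gibbs state $\rho_\beta=e^{-\beta H}/\Tr\,e^{-\beta H}$ is half-filled by particle-hole symmetry. Its expectation is denoted by $\la\cdot\ra_{\beta,\Lambda}$. Define
\[
\lambda=\frac{g^2}{\omega},\qquad U_{\rm eff}=U-\lambda,\qquad D=\nu V-U_{\rm eff}.
\]
There is no long-range charge order if $D<0$ \cite{M14,M23}. For $D>0$ we put $J=V+t^2/D$.

\begin{Thm}[Strong coupling]\label{Strong}
Let $0<\delta<1$. There are $\eta>0$ and $L_0$, depending only on $\nu$ and $\delta$, with the following property. Assume $D>0$, $D\ge\delta V$, $\beta^{-1}\le\eta J$, and one of the conditions
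\begin{itemize}
\item[{\rm(a)}] $t^2\le\eta VD$;
\item[{\rm(b)}] $D\ge\delta\lambda$, $t\le\eta\lambda$ and $\omega\le\eta\lambda$.
\end{itemize}
Then $\ve_x\la q_xq_o\ra_{\beta,\Lambda}\ge1-\delta$ for all $L\ge L_0$ and $x\in\Lambda$.
\end{Thm}

For any fixed $t,\omega,U$ and any $V\ge0$, including $V=0$, case (b) gives order at low temperature for all large $|g|$. Case (a) puts no restriction on $\omega$. The next bound shows that $J$ is the optimal temperature scale for the conclusion of the theorem.

\begin{Prop}\label{Upper}
If $D>0$ and $x\ne o$, then $|\la q_xq_o\ra_{\beta,\Lambda}|\le C(\beta J)^{1/4}$ with $C=C(\nu)$.
\end{Prop}

Now let $\lambda/t$ be arbitrary. Put $\hat\hop(k)=-2t\sum_j\cos k_j$. The gap equation
\begin{equation}\label{Gap}
\int_{[-\pi,\pi]^\nu}\frac{dk}{(2\pi)^\nu}\,\frac1{\sqrt{\hat\hop(k)^2+m^2}}=\frac1{2\lambda}
\end{equation}
has a unique positive solution, and $m\le2\lambda$ (Appendix \ref{AppGap}). Set
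\[
\xi=\frac{2(t+\lambda)}{\min\{t,m\}}\ge2 .
\]

\begin{Thm}[Arbitrary coupling]\label{Weak}
Let $0<\delta<1$. There is $N=N(\nu,\delta)$ such that, if
\[
\max\{\omega,\beta^{-1},U,V\}\le(t+\lambda)\,\xi^{-N},
\]
then
\[
\Big|\ve_x\la q_xq_o\ra_{\beta,\Lambda}-\Big(\frac m{2\lambda}\Big)^2\Big|\le\delta\Big(\frac m{2\lambda}\Big)^2
\]
whenever $d(x,o)\ge\xi^N$ and $L\ge L_0(\nu,\delta,\lambda/t)$.
\end{Thm}

For the Holstein model, the two theorems combine into one criterion.

\begin{coro}\label{Holstein}
Let $U=V=0$. Put $\alpha=1/2$ if $\nu=2$ and $\alpha=1$ if $\nu\ge3$. There is $C=C(\nu)$ such that, if
\[
\max\Big\{\frac\omega\lambda,\ \frac{t+\lambda}{\beta t^2}\Big\}\le C^{-1}e^{-C(t/\lambda)^\alpha},
\]
then
\[
\liminf_{|x|\to\infty}\ \liminf_{L\to\infty}\ \ve_x\la q_xq_o\ra_{\beta,\Lambda}\ge\frac12\Big(\frac m{2\lambda}\Big)^2>0 .
\]
\end{coro}

Since $L_0$ does not depend on $\beta$, the theorems also hold in the ground-state limit. One may conjecture that the Holstein model orders for all $g\neq0$ and all $\omega>0$. We do not prove this: frequencies above the threshold of Corollary \ref{Holstein} are not covered.

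\begin{rem}\label{RemSource}
In \cite{M16} the effective interaction is written as $U-2g^2/\omega$. With the on-site term $Uq_x^2$, completing the square gives $U-g^2/\omega$; see \eqref{HStrong}. Also, the splitting of the hopping term in \cite[Section 3.4]{M16} lists only those bonds across the reflection plane whose right endpoint is even. The remaining bonds carry the opposite sign, and we do not see how to include them without a flux $\pi$ (cf.\ \cite{Lieb,MP}). Our proofs do not rely on \cite{M16}.
\end{rem}

\section{A variational Peierls argument}\label{SecPeierls}

\subsection{Preliminaries}

We represent $\phi_x=g(b_x+b_x^*)$ as a multiplication operator and put $p_x=-i\partial/\partial\phi_x$. Up to a constant,
\begin{equation}\label{HSch}
H=T+K+\sum_x\Big(\phi_xq_x+\frac{\phi_x^2}{4\lambda}\Big)+U\sum_xq_x^2+V\sum_{\la x;y\ra}q_xq_y,\qquad K=\lambda\omega^2\sum_xp_x^2 .
\end{equation}
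We also write $\zeta_x=\phi_x+2\lambda q_x$. The joint law of the commuting variables $(q_x,\phi_x)_{x\in\Lambda}$ in $\rho_\beta$ is denoted by $\mathbb P$.

A \emph{state} is a density matrix $\rho$ of finite energy. Its entropy $S(\rho)$ is then finite. We write $\la O\ra_\rho=\Tr\,\rho O$ and $\|O\|_\rho=\la O^*O\ra_\rho^{1/2}$. The excess free energy is a multiple of the relative entropy:
\begin{equation}\label{Var}
\Delta(\rho):=\la H\ra_\rho-\beta^{-1}S(\rho)+\beta^{-1}\ln\Tr\,e^{-\beta H}=\beta^{-1}S(\rho\,|\,\rho_\beta)\ge0 .
\end{equation}

\subsection{Contours}

For $s\in\{\pm1\}^\Lambda$, let $\partial s$ be the set of bonds with $s_x\ne s_y$, and let $n=|\partial s|$. Let $\Gamma$ be the set of their endpoints and $\Gamma_r=\{x: d(x,\Gamma)\le r\}$. Then $|\Gamma_r|\le2n(2r+1)^\nu$.

\begin{lemm}\label{Contour}
There is $C=C(\nu)$ with the following property. Let $R\ge1$ be an integer, $\theta\ge C\ln(2R)$ and $L\ge L_0(\nu,R,\theta)$. Suppose that a random $\hat s\in\{\pm1\}^\Lambda$ satisfies
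\begin{equation}\label{Peierls}
\mathbb P(\hat s=s\text{ on }\Gamma_R)\le e^{-\theta n}\quad\text{for every nonconstant }s .
\end{equation}
Then $\mathbb P(\hat s_x\ne\hat s_o)\le e^{-\theta/2}$ for all $x$.
\end{lemm}

The proof is in Appendix \ref{AppContour}.

\subsection{The tilted state}

In each application the label $\hat s_x$ is a function of $(q_x,\phi_x)$, and we prove \eqref{Peierls} by contradiction. Given $s$, we choose penalties $\chi_x(q_x,\phi_x)\in[0,1]$ that vanish when $\hat s_x=s_x$. They are smooth in $\phi_x$, with compactly supported derivative. For $\kappa>0$ put
\[
u=\kappa\sum_{x\in\Gamma_R}\chi_x,\qquad z=\la e^{-2u}\ra_{\beta,\Lambda},\qquad \rho=z^{-1}e^{-u}\rho_\beta e^{-u}.
\]
Let $u_{xy}$ be the change of $u$ when an electron moves from $y$ to $x$ at fixed $\phi$, and let $u_{xy}=0$ if the charges do not allow this move.

\begin{lemm}\label{Tilt}
If the inequality in \eqref{Peierls} fails for $s$, then
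\[
\sum_{x\in\Gamma_R}\la\chi_x\ra_\rho\le\frac{\theta n}{2\kappa},\qquad \Delta(\rho)\le\beta^{-1}\theta n+\la\mathcal D\ra_\rho .
\]
Here, with a sum over ordered pairs of neighbors,
\[
\mathcal D=\lambda\omega^2\sum_x\Big(\frac{\partial u}{\partial\phi_x}\Big)^2+t\sum_{(x,y)}\sum_\sigma c_{x\sigma}^*c_{y\sigma}(\cosh u_{xy}-1).
\]
\end{lemm}

\begin{proof}
Since $u=0$ on the event in \eqref{Peierls}, we have $z\ge e^{-\theta n}$. The first bound follows from $\la e^{2u}\ra_\rho=1/z$ and Jensen's inequality.

The state $\tilde\rho=z^{-1}\rho_\beta^{1/2}e^{-2u}\rho_\beta^{1/2}$ has the same spectrum as $\rho$, and hence the same entropy. Moreover $\tilde\rho\le\rho_\beta/z$. Operator monotonicity of the logarithm gives $\Delta(\tilde\rho)\le\beta^{-1}\ln(1/z)$. The operators $e^{\pm u}$ preserve the domain of $H$, and $H$ commutes with $\rho_\beta$. Therefore
\[
\la H\ra_{\tilde\rho}=\tfrac12\la e^uHe^{-u}+e^{-u}He^u\ra_\rho=\la H-\mathcal D\ra_\rho .\qedhere
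\]
\end{proof}

To build penalties, we fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,-1/2]$ and $\chi=0$ on $[0,\infty)$. We use the convention $\operatorname{sgn}0=1$.

\subsection{Three operations on states}

\paragraph{Flip.} Given $s$, there is a unitary $\Theta$ such that
\[
\Theta^*c_{x\sigma}\Theta=\ve_xc_{x\sigma}^*,\qquad\Theta^*\phi_x\Theta=-\phi_x,\qquad\Theta^*p_x\Theta=-p_x\qquad\text{if }s_x=-1,
\]
while the operators at the other sites are fixed. It maps $q_x$ to $s_xq_x$. The flip $\rho\mapsto\Theta\rho\Theta^*$ preserves the entropy. It preserves the expectation of every term of $H$, except for the terms on bonds of $\partial s$.

\paragraph{Measurement and correction.} Let $\Pi_1,\dots,\Pi_j$ be orthogonal projections with sum $1$, and let $\mathcal U_i$ be unitary. Then
\begin{equation}\label{Measure}
S\Big(\sum_i\mathcal U_i\Pi_i\rho\Pi_i\mathcal U_i^*\Big)\ge S\Big(\sum_i\Pi_i\rho\Pi_i\Big)-\ln j\ge S(\rho)-\ln j
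\end{equation}
by concavity of $S$. In particular, we can prescribe the occupation of a fermion mode $\psi$ by measuring $\psi^*\psi$ and applying $\psi+\psi^*$ when necessary. This loses at most $\ln2$ of entropy. It does not affect observables built from the phonons and even polynomials in the other modes.

\paragraph{Oscillator reset.} Let $Y\subset\Lambda$ and $a>0$. For $x\in Y$, let either $\varphi_x=\phi_x-{\rm const}_x$ or $\varphi_x=\zeta_x$. In both cases the pairs $(\varphi_x,p_x)$ generate a tensor factor. In the second case this follows by conjugating with the Lang--Firsov unitary $\exp(2i\lambda\sum_Yq_xp_x)$.

Let $\rho'$ be obtained from $\rho$ by replacing this factor with the Gibbs state of $\sum_Y(\lambda\omega^2p_x^2+a\varphi_x^2)$ at inverse temperature $\beta$. Subadditivity of $S$ and the variational principle for these oscillators give
\begin{equation}\label{Osc}
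\la K\ra_{\rho'}-\beta^{-1}S(\rho')\le\la K\ra_\rho-\beta^{-1}S(\rho)+a\sum_{x\in Y}\la\varphi_x^2\ra_\rho .
\end{equation}
With $\Omega=2\omega\sqrt{\lambda a}$, we have for $x\in Y$
\begin{equation}\label{OscVar}
\la\varphi_x\ra_{\rho'}=0,\qquad a\la\varphi_x^2\ra_{\rho'}=\frac\Omega4\coth\frac{\beta\Omega}2\le\beta^{-1}+\omega\sqrt{\lambda a}.
\end{equation}

\section{Proof of Theorem \ref{Strong}}\label{SecStrong}

In this section $C$ depends only on $\nu$ and $\delta$, while $C_\kappa$ may also depend on $\kappa$. We choose $R$ first, then $\theta$ as in Lemma \ref{Contour} with $e^{-\theta/2}\le\delta/4$, then $\kappa$, and finally $\eta$. The symbol $o(1)$ denotes a quantity that tends to zero with $\eta$ for fixed $R,\theta,\kappa$, uniformly in $s$, $L$ and the admissible parameters.

\subsection{Singly occupied sites}

Let $P_x=1-q_x^2$, the projection onto $q_x=0$. Up to a constant,
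\begin{equation}\label{HStrong}
H=T+K+\sum_x\frac{\zeta_x^2}{4\lambda}+D\sum_xP_x+\frac V2\sum_{\la x;y\ra}(q_x+q_y)^2 .
\end{equation}
If a bounded operator $O$ changes $q_x$ by $\pm1$, then
\begin{equation}\label{Hop}
O=P_xO+OP_x,\qquad|\la O\ra_\rho|\le2\|O\|\la P_x\ra_\rho^{1/2}.
\end{equation}

The \emph{charge reset} on $Y$ is the following operation. Measure all $n_{x\sigma}$ with $x\in Y$, correct them so that $q_x=\ve_x$, and translate $\phi_x$ so that $\zeta_x$ is unchanged. This preserves the expectations of $K$, of each $\zeta_x^2$, and of all terms of \eqref{HStrong} that do not touch $Y$. Afterwards the hopping terms that touch $Y$ have expectation zero. By \eqref{Measure}, the entropy drops by at most $|Y|\ln4$.

\begin{lemm}\label{Single}
Let $\partial Y$ be the set of bonds leaving $Y$. For every state $\rho$,
\[
D\sum_{x\in Y}\la P_x\ra_\rho\le2\Delta(\rho)+C(\beta^{-1}+t^2/D)|Y|+4V|\partial Y|,\qquad C=C(\nu).
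\]
\end{lemm}

\begin{proof}
Apply \eqref{Var} after the charge reset on $Y$. By \eqref{Hop},
\[
0\le\Delta(\rho)+\sum_{x\in Y}\big(-D\la P_x\ra_\rho+Ct\la P_x\ra_\rho^{1/2}+\beta^{-1}\ln4\big)+2V|\partial Y|.
\]
Now use $Ct\la P_x\ra_\rho^{1/2}\le\frac D2\la P_x\ra_\rho+C^2t^2/(2D)$.
\end{proof}

Taking $\rho=\rho_\beta$ and $Y=\Lambda$, we obtain by translation invariance
\begin{equation}\label{SingleGibbs}
\la P_x\ra_{\beta,\Lambda}\le C\big((\beta D)^{-1}+t^2/D^2\big).
\end{equation}

\subsection{The Peierls bound in case (a)}

Here $V>0$ and $\beta^{-1}\le2\eta V$. Put $\hat s_x=\operatorname{sgn}(\ve_xq_x)$, and let $\chi_x$ be the indicator of $\hat s_x\ne s_x$. Suppose that \eqref{Peierls} fails for $s$, and let $\rho$ be the tilted state.

Set $\Sigma=t\sum_{\Gamma_R}\la P_x\ra_\rho^{1/2}$. Condition (a) and Lemma \ref{Single} give
\[
\Sigma\le\sqrt\eta\sum_{x\in\Gamma_R}\big(V+D\la P_x\ra_\rho\big)\le\sqrt\eta\,\big(CV|\Gamma_R|+2\Delta(\rho)\big).
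\]
Lemma \ref{Tilt} and \eqref{Hop} give $\Delta(\rho)\le2\eta V\theta n+C_\kappa\Sigma$. Hence $\Delta(\rho)+\Sigma=o(1)Vn$.

Apply the flip, and then the charge reset on $\Gamma_r$, where $0\le r<R$. The hopping energy changes by at most $C\Sigma$. Before these operations, $(q_x+q_y)^2\ge1-\chi_x-\chi_y$ on each bond of $\partial s$. After them, $(q_x+q_y)^2$ vanishes on all bonds inside $\Gamma_r$. On a bond from $\Gamma_r$ to $y\notin\Gamma_r$, its new expectation is
\[
\la(1-s_y\ve_yq_y)^2\ra_\rho\le4\la P_y+\chi_y\ra_\rho .
\]
Put $f(r)=n+\sum_{\Gamma_r}\la P_x\ra_\rho$. We apply \eqref{Var} to the new state, divide by $V$ and use $D\ge\delta V$:
\[
0\le-\frac\delta2f(r)+C\big(f(r+1)-f(r)\big)+\Big(\frac{C\theta}\kappa+o(1)\Big)n .
\]
For large $\kappa$ and small $\eta$, it follows that $f(r+1)\ge(1+\frac\delta{4C})f(r)$ for all $r<R$. But $f(0)\ge n$ and $f(R)\le3n(2R+1)^\nu$. This is a contradiction if $R=R(\nu,\delta)$ was chosen large enough. Thus \eqref{Peierls} holds.

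\subsection{The Peierls bound in case (b)}

Choose units with $\lambda=1$. We may assume that (a) fails for the constant with which case (a) of the theorem is proved. Then
\[
V\le Ct^2,\qquad D\ge\delta,\qquad U\le C,\qquad\beta^{-1}\le C\eta t^2,\qquad t,\omega\le\eta .
\]
The available gain is now only of order $t^2n$. We therefore need labels that do not react to virtual hops. Take $R=1$, and set
\[
\tilde q_x=\begin{cases}q_x&\text{if }q_x\ne0,\\-\phi_x&\text{if }q_x=0,\end{cases}\qquad
\hat s_x=\operatorname{sgn}(\ve_x\tilde q_x),\qquad\chi_x=\chi(s_x\ve_x\tilde q_x).
\]
The point of this choice is that
\begin{equation}\label{Memory}
\chi_x(q,\phi)=\chi_x(0,\phi)\qquad\text{if }q=\pm1\text{ and }|\phi+2q|\le1 .
\end{equation}
Suppose that \eqref{Peierls} fails for $s$, let $\rho$ be the tilted state, and put
\[
\mathsf p=\frac1n\sum_{x\in\Gamma_2}\la P_x\ra_\rho,\qquad\mathsf z=\frac1n\sum_{x\in\Gamma_2}\la\zeta_x^2\ra_\rho .
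\]

\begin{lemm}\label{Cheap}
We have $\mathsf z=o(1)$, $\mathsf p\le Ct^2$ and $\Delta(\rho)=o(1)t^2n$.
\end{lemm}

\begin{proof}
Since $\|\mathcal D\|\le C_\kappa(\omega^2+t)n$, we have $\Delta(\rho)=o(1)n$. Reset the oscillators $\zeta_x$, $x\in\Gamma_2$, with $a=1/8$. The law of the charges is unchanged, and the hopping energy changes by at most $Ctn$. So \eqref{Var}, \eqref{Osc} and \eqref{OscVar} give
\[
\mathsf z/8\le\Delta(\rho)/n+C(t+\omega+\beta^{-1})=o(1).
\]

We now bound $\la\mathcal D\ra_\rho$ more carefully. The derivative $\partial u/\partial\phi_x$ vanishes unless $q_x=0$. For a term $O=c_{x\sigma}^*c_{y\sigma}(\cosh u_{xy}-1)$, let $\Pi\le P_x+P_y$ be the indicator of $q_xq_y=0$. Let $\Pi'\le\zeta_x^2+\zeta_y^2$ be the indicator of $\max\{|\zeta_x|,|\zeta_y|\}>1$.

If both charges are nonzero before a hop, then both are zero after it. The same holds with ``before'' and ``after'' exchanged. Hence \eqref{Memory} implies
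\[
O=\Pi O\Pi+\Pi O(1-\Pi)\Pi'+\Pi'(1-\Pi)O\Pi .
\]
Lemma \ref{Tilt} and the Schwarz inequality yield
\[
\Delta(\rho)/n\le\beta^{-1}\theta+C_\kappa\big(\omega^2\mathsf p+t\mathsf p+t\sqrt{\mathsf p\mathsf z}\big)=o(1)(t^2+\mathsf p).
\]
Lemma \ref{Single} gives $\mathsf p\le C(t^2+\Delta(\rho)/n)$, and the claims follow.
\end{proof}

For a bond of $\partial s$, let $Q_{xy}$ project onto $q_x=s_x\ve_x$, $q_y=s_y\ve_y$. Since $1-Q_{xy}\le P_x+P_y+\chi_x+\chi_y$,
\[
\mathsf r:=\frac1n\sum_{\partial s}\la1-Q_{xy}\ra_\rho\le C(t^2+\theta/\kappa).
\]
On the range of $Q_{xy}$ the two sites are both empty or both full. So $q_xq_y=1$ there, and $T_{xy}Q_{xy}=0$. By \eqref{Hop},
\[
T_{xy}=P_xT_{xy}(1-Q_{xy})+(1-Q_{xy})T_{xy}P_x .
\]
Thus $T_\partial=\sum_{\partial s}T_{xy}$ satisfies $|\la T_\partial\ra_\rho|\le Ct\sqrt{\mathsf p\mathsf r}\,n$.

Let $\mathcal P=\pm1$ be the parity of the number of electrons in $\{x:s_x=-1\}$. Put
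\[
\rho'=\tfrac12\big(\Theta\rho\Theta^*+\mathcal P\Theta\rho\Theta^*\mathcal P\big).
\]
Then $S(\rho')\ge S(\rho)$, and operators that anticommute with $\mathcal P$ have expectation zero in $\rho'$. The operator $T_\partial$ anticommutes with $\mathcal P$, and $H-T_\partial$ commutes with it. Therefore
\begin{equation}\label{AfterFlip}
\Delta(\rho')\le\Delta(\rho)-\la T_\partial\ra_\rho-2V\sum_{\partial s}\la q_xq_y\ra_\rho\le\big(C\sqrt{\mathsf r}+o(1)\big)t^2n .
\end{equation}

It remains to let the electrons hop across the erased contour. Write each bond of $\partial s$ with $\ve_x=-1$ and $\ve_y=1$, and define
\[
\mathcal G=\sum_{\partial s}\sum_\sigma(c_{x\sigma}^*c_{y\sigma}-c_{y\sigma}^*c_{x\sigma}),\qquad\rho'_\tau=e^{\tau\mathcal G}\rho'e^{-\tau\mathcal G}.
\]
The entropy of $\rho'_\tau$ does not depend on $\tau$. By parity, the derivative of its energy at $\tau=0$ is $\la[H,\mathcal G]\ra_{\rho'}=\la[T_\partial,\mathcal G]\ra_{\rho'}$.

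The last commutator is $-2t\sum_{\partial s}(q_y-q_x)$ plus at most $Cn$ terms $\pm tc_{v\sigma}^*c_{w\sigma}$ with distinct $v,w\in\Gamma$. Hence, by \eqref{Hop},
\[
\la[H,\mathcal G]\ra_{\rho'}\le(-4+8\mathsf r+C\sqrt{\mathsf p})\,tn\le-2tn
\]
for large $\kappa$ and small $\eta$.

By \eqref{HSch}, the double commutator $[[H,\mathcal G],\mathcal G]$ is a matrix-valued function of $\phi$ of norm at most $C\sum_\Gamma(1+|\phi_x|)$. The law of $|\phi_x|$ is the same in $\rho'_\tau$ as in $\rho$. So Lemma \ref{Cheap} bounds the second derivative of the energy by $Cn$, for all $\tau$. Taking $\tau=t/C$ and using \eqref{AfterFlip}, we obtain
\[
\Delta(\rho'_\tau)\le\big(C\sqrt{\mathsf r}+o(1)-C^{-1}\big)t^2n .
\]
This is negative for large $\kappa$ and small $\eta$, contradicting \eqref{Var}. Thus \eqref{Peierls} holds.

\subsection{Completion of the proof}

In both cases, $\ve_xq_xq_o=1$ whenever $q_xq_o\ne0$ and $\hat s_x=\hat s_o$. Lemma \ref{Contour} and \eqref{SingleGibbs} give
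\[
\ve_x\la q_xq_o\ra_{\beta,\Lambda}\ge1-2e^{-\theta/2}-4\la P_o\ra_{\beta,\Lambda}\ge1-\delta/2-o(1).
\]
This proves Theorem \ref{Strong}. \qed

\begin{proof}[Proof of Proposition \ref{Upper}]
Let $\rho'$ be $\rho_\beta$ flipped at the single site $x$. This reverses the sign of $\la q_xq_o\ra$. By Pinsker's inequality, \eqref{Hop} and \eqref{SingleGibbs},
\[
2\la q_xq_o\ra_{\beta,\Lambda}^2\le\beta\Delta(\rho')\le C\beta\big(V+t\la P_x\ra_{\beta,\Lambda}^{1/2}\big)\le C\big(\beta J+\sqrt{\beta J}\big)
\]
with $C=C(\nu)$. Since $|\la q_xq_o\ra_{\beta,\Lambda}|\le1$, the claim follows.
\end{proof}

\section{Proof of Theorem \ref{Weak}}\label{SecWeak}

\subsection{A sum of squares}

Choose units with $t+\lambda=1$. Let $\hop$ be the matrix on $\Lambda$ with entry $-t$ for neighbors and $0$ otherwise. We regard $\ve$ and $\phi$ as diagonal matrices, and put
\[
h=\hop+\phi,\qquad E=(\hop^2+m^2)^{1/2}.
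\]
In this section $m$ denotes the solution of the finite-volume gap equation $(E^{-1})_{xx}=1/(2\lambda)$. Its left side is a Riemann sum for the integral in \eqref{Gap} and decreases in $m$. So the solution exists for large $L$ and converges to the solution of \eqref{Gap}. We keep $\xi$ as defined in Section \ref{SecMain}. For large $L$ we have $t,\lambda,m\in[\xi^{-1},2]$.

Since $\ve\hop=-\hop\ve$, every function of $E$ commutes with $\ve$. Such a function has no entries between the two sublattices. In particular, $E^{-1}\hop$ has zero diagonal.

Let $c_\sigma$ and $c_\sigma^*$ be the columns with entries $c_{x\sigma}$ and $c_{x\sigma}^*$. With $|O|^2=O^*O$, define
\begin{gather*}
A_\sigma=(E+h)c_\sigma,\qquad B_\sigma=(E-h)c_\sigma^*,\\
\mathcal H_x=\frac14\sum_\sigma\Big(\big|(E^{-1/2}A_\sigma)_x\big|^2+\big|(E^{-1/2}B_\sigma)_x\big|^2\Big)\ge0 .
\end{gather*}

\begin{lemm}\label{SOS}
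Up to a constant,
\[
H=K+\sum_x\mathcal H_x+U\sum_xq_x^2+V\sum_{\la x;y\ra}q_xq_y .
\]
Each $\mathcal H_x$ is invariant under the flip of the whole lattice.
\end{lemm}

\begin{proof}
We have $(E\pm h)E^{-1}(E\pm h)=E\pm2h+hE^{-1}h$. The anticommutation relations give
\[
\sum_x\mathcal H_x=\sum_{x,y,\sigma}h_{xy}c_{x\sigma}^*c_{y\sigma}-\Tr\,h+\tfrac12\Tr(E+hE^{-1}h).
\]
The first two terms equal $T+\sum_x\phi_xq_x$. By the gap equation, the last one is $\sum_x\phi_x^2/(4\lambda)$ plus a constant. The global flip maps $A_\sigma$ to $\ve B_\sigma$ and $B_\sigma$ to $\ve A_\sigma$, which proves the invariance.
\end{proof}

We next introduce the excitations above the ordered configuration $\phi=m\ve$. Put $h_+=\hop+m\ve$, so that $h_+^2=E^2$. The Foldy--Wouthuysen matrix \cite{FW}
\[
W=\big(2E(E+m)\big)^{-1/2}(E+m+\ve\hop)
\]
is real orthogonal, commutes with $E$, and satisfies $Wh_+=\ve EW$. Define fermion modes by $\psi_{x\sigma}=(Wc_\sigma)_x$ if $\ve_x=1$ and $\psi_{x\sigma}=(Wc_\sigma^*)_x$ if $\ve_x=-1$. With $\varphi=\phi-m\ve$, we find
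\begin{equation}\label{ABpsi}
A_\sigma=W^{-1}E(1+\ve)\psi_\sigma+\varphi c_\sigma,\qquad B_\sigma=W^{-1}E(1-\ve)\psi_\sigma-\varphi c_\sigma^* .
\end{equation}

\subsection{Local estimates}

From now on $C$ depends only on $\nu$ and may increase from line to line. We write $X\lesssim X'$ for $X\le\xi^CX'$. Since $\xi\ge2$, this absorbs constants. For $f\ge0$ on $\Lambda$, put
\[
\bar f_x=\sum_ye^{-d(x,y)/\xi^C}f_y,\qquad f(Z)=\sum_{x\in Z}f_x .
\]
A matrix $\mathsf M$ is \emph{localized} if $|\mathsf M_{xy}|\lesssim e^{-d(x,y)/\xi^C}$. A product of two localized matrices is localized. For localized $\mathsf M$, the Schwarz inequality gives
\begin{equation}\label{Conv}
\|O_y\|_\rho^2\le f_y\ \text{ for all }y\quad\Longrightarrow\quad\Big\|\sum_y\mathsf M_{xy}O_y\Big\|_\rho^2\lesssim\bar f_x .
\end{equation}

The matrices $E^{\pm1}$, $E^{\pm1/2}$, $(E+m)^{-1/2}$, and hence $W^{\pm1}$, are localized. Indeed, $\operatorname{Re}(\hat\hop(k)^2+m^2)\ge m^2/2$ when $|\operatorname{Im}k_j|\le(10\nu\xi)^{-1}$ for all $j$. So the symbols of these functions of $E$ are analytic and $\lesssim1$ in this strip. Their kernels on $\mathbb Z^\nu$ decay as required, and the kernels on $\Lambda$ are obtained by periodization.

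For a state $\rho$, set
\[
\se_x=\la\mathcal H_x\ra_\rho,\qquad\mu_x=\la1+\phi_x^2\ra_\rho,\qquad\sv_x=\la\varphi_x^2\ra_\rho,\qquad\sw_x=\sum_\sigma\|\psi_{x\sigma}\|_\rho^2 .
\]

\begin{lemm}\label{Local}
Assume $\omega,\beta^{-1}\le1$. In every state $\rho$ the following hold.
\begin{itemize}
\item[{\rm(i)}] $\se\lesssim\bar\mu$, $\ \se\lesssim\bar\sv+\bar\sw$, and $\ \sw\lesssim\bar\se+\bar\sv$.
\item[{\rm(ii)}] $\|A_{x\sigma}\|_\rho^2+\|B_{x\sigma}\|_\rho^2+\la(|\phi_x|-m)^2\ra_\rho\lesssim\bar\se_x$.
\item[{\rm(iii)}] $|\la\phi_x+\phi_y\ra_\rho|^2\lesssim(\bar\se_x+\bar\se_y)(\mu_x+\mu_y)$ for neighbors $x,y$.
\item[{\rm(iv)}] $\mu(Y)\lesssim|Y|+\Delta(\rho)$ for every $Y\subset\Lambda$.
\end{itemize}
\end{lemm}

\begin{proof}
The bounds on $A$ and $B$ in (ii) follow from \eqref{Conv} with $\mathsf M=E^{1/2}$. Part (i) follows from \eqref{Conv}, the definition of $\mathcal H_x$, \eqref{ABpsi}, and its consequence
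\[
\psi_\sigma=\tfrac12E^{-1}W\big(A_\sigma+B_\sigma-\varphi(c_\sigma-c_\sigma^*)\big).
\]

Next, $\{A_{x\sigma},B_{y\sigma}\}=(E^2-h^2+[\phi,E])_{xy}$. This gives
\begin{equation}\label{Anti}
\{A_{x\sigma},B_{x\sigma}\}=m^2-\phi_x^2,\qquad\{A_{x\sigma},B_{y\sigma}\}=t(\phi_x+\phi_y)\quad\text{for neighbors}.
\end{equation}
For fixed $\phi$, the matrices $A_{x\sigma}$ and $B_{x\sigma}$ have norm at most $C(1+|\phi_x|)$. Hence, for any bounded real function $G$ of $\phi$,
\[
|\la G\{A_{x\sigma},B_{y\sigma}\}\ra_\rho|\le C\big\|(1+|\phi_x|+|\phi_y|)G\big\|_\rho\big(\|A_{x\sigma}\|_\rho+\|B_{y\sigma}\|_\rho\big).
\]
The choice $G=1$ gives (iii). For $y=x$ and $G=(m-|\phi_x|)/(m+|\phi_x|)$, the left side equals $\||\phi_x|-m\|_\rho^2$. The first norm on the right is $\lesssim\||\phi_x|-m\|_\rho$. This completes (ii).

For (iv), reset the oscillators $\phi_x$, $x\in Y$, with $a=1/(8\lambda)$. By \eqref{HSch}, \eqref{Var}, \eqref{Osc} and \eqref{OscVar},
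\[
\sum_{x\in Y}\Big\la\frac{\phi_x^2}{8\lambda}-|\phi_x|\Big\ra_\rho\le\Delta(\rho)+2(\beta^{-1}+\omega)|Y| .
\]
Now use $|\phi_x|\le\phi_x^2/(16\lambda)+4\lambda$.
\end{proof}

\subsection{The Peierls bound}

Let $M$ be large, depending only on $\nu$ and $\delta$, and set
\[
\ell=\lceil\xi^M\rceil,\qquad R=\ell^2,\qquad\theta=R,\qquad\kappa=R^2,\qquad a=R^{-\nu-1}.
\]
The constants $C$ do not depend on $M$. We take $N$ so large that
\begin{equation}\label{Small}
\omega,\ \beta^{-1},\ U,\ V\le\xi^{-N}\le R^{-2\nu-4}.
\end{equation}
The labels and penalties are $\hat s_x=\operatorname{sgn}(\ve_x\phi_x)$ and $\chi_x=\chi(s_x\ve_x\phi_x/m)$.

\begin{Prop}\label{WeakPeierls}
If $M$ is large enough, then \eqref{Peierls} holds.
\end{Prop}

\begin{proof}
Suppose that it fails for $s$, and let $\rho$ be the tilted state. Here $u_{xy}=0$, so Lemma \ref{Tilt} and \eqref{Small} give
\begin{equation}\label{TiltWeak}
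\Delta(\rho)+\sum_{x\in\Gamma_R}\la\chi_x\ra_\rho\lesssim n/R .
\end{equation}
Let $\rho'=\Theta\rho\Theta^*$. Let $Y=\Gamma_r$ with $3\ell\le r\le R-4\ell$. We obtain $\rho''$ from $\rho'$ by emptying the modes $\psi_{x\sigma}$ and resetting the oscillators $\varphi_x=\phi_x-m\ve_x$ with parameter $a$, for all $x\in Y$.

Primes on $\se,\mu,\sv,\sw$ indicate the state. By construction and \eqref{OscVar},
\begin{equation}\label{Reset}
\sw''=0,\ \ \sv''\le2R^{-\nu-3}\ \text{ on }Y;\qquad\sw''=\sw',\ \ \sv''=\sv'\ \text{ off }Y .
\end{equation}
Also $\mu'=\mu$ and $\mu''\lesssim\mu$.

\medskip\noindent\emph{Step 1: tails.} Call $f\ge0$ \emph{tame} if $f(\Gamma_j)\lesssim(j+1)^\nu n$ for all $j\ge0$. For any nonempty set $Z$,
\[
\bar f(Z)\lesssim\sum_ye^{-d(y,Z)/\xi^C}f_y .
\]
Hence $\bar f$ is tame whenever $f$ is. By Lemma \ref{Local}(i) and (iv), the functions $\mu,\se,\sv,\sw$ are tame in all three states.

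Let $Z\subset\Gamma_R$, and let $Z^\ell$ be its $\ell$-neighborhood. For $y\notin Z^\ell$ we have $d(y,Z)\ge\max\{\ell,d(y,\Gamma)-R\}$. Summing over the values of $d(y,\Gamma)$, we get for tame $f$ and large $M$
\begin{equation}\label{Tail}
\sum_{y\notin Z^\ell}e^{-d(y,Z)/\xi^C}f_y\lesssim nR^\nu e^{-\ell/\xi^C}\le\frac nR,\qquad\bar f(Z)\lesssim f(Z^\ell)+\frac nR .
\end{equation}

\medskip\noindent\emph{Step 2: the contour carries energy.} We have $\sv'_x=\la(\phi_x-ms_x\ve_x)^2\ra_\rho$. For real $w$, $(w-1)^2\le9(|w|-1)^2+8\chi(w)$. Thus Lemma \ref{Local}(ii), \eqref{TiltWeak} and \eqref{Tail} give
\begin{equation}\label{vBound}
\sv'(Z)\lesssim\se(Z^\ell)+n/R\qquad(Z\subset\Gamma_R).
\end{equation}
On a bond of $\partial s$ we have $s_x\ve_x=s_y\ve_y$, and so
\[
2m\le|\la\phi_x+\phi_y\ra_\rho|+\sqrt{\sv'_x}+\sqrt{\sv'_y}.
\]
Sum this over $\partial s$, and use Lemma \ref{Local}(iii), $\mu(\Gamma)\lesssim n$ and the Schwarz inequality. The result is $n\lesssim\se(\Gamma_\ell)+n/R$. For large $M$, therefore,
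\begin{equation}\label{Wall}
\se(\Gamma_\ell)\ge\xi^{-C}n .
\end{equation}

\medskip\noindent\emph{Step 3: distant terms hardly change.} We claim that
\begin{equation}\label{FarPoint}
|\se'_x-\se_x|\lesssim e^{-d(x,\Gamma)/\xi^C}\bar\mu_x,\qquad|\se''_x-\se'_x|\lesssim e^{-d(x,Y)/\xi^C}\bar\mu_x .
\end{equation}
The operator $\mathcal H_x$ is a sum of four squares $|O|^2$, where
\[
O=\sum_y(\mathsf M_{xy}+\mathsf N_{xy}\phi_y)c^\#_{y\sigma},
\]
$\mathsf M$ and $\mathsf N$ are localized, and $c^\#$ is $c$ or $c^*$. The norm of $O$ is $\lesssim\bar\mu_x^{1/2}$ in each of our states.

At sites $y$ with $d(x,y)<d(x,\Gamma)$, the flip $\Theta$ acts as the identity if $s_x=1$, and as the global flip if $s_x=-1$. Both of these preserve $\mathcal H_x$. The remaining terms of $O$ have total norm $\lesssim e^{-d(x,\Gamma)/\xi^C}\bar\mu_x^{1/2}$, flipped or not. This proves the first bound.

For the second, expand $c^\#_{y\sigma}=\sum_{y'}W_{y'y}\psi^\#_{y'\sigma}$, and delete from $O$ all terms with $y\in Y$ or $y'\in Y$. What remains has the same norm in $\rho'$ and $\rho''$. The deleted part has norm $\lesssim e^{-d(x,Y)/\xi^C}\bar\mu_x^{1/2}$ in both. This proves \eqref{FarPoint}. By \eqref{Tail},
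\begin{equation}\label{Far}
\sum_{x\notin\Gamma_\ell}|\se'_x-\se_x|+\sum_{x\notin\Gamma_{r+\ell}}|\se''_x-\se'_x|\lesssim n/R .
\end{equation}

The same deletion shows that the reset changes $\la q_x^2\ra$, and $\la q_xq_y\ra$ for neighbors, by $\lesssim e^{-d(x,Y)/\xi^C}$. So the $U$ and $V$ terms of the energy differ between $\rho$ and $\rho''$ by $\lesssim(U+V)R^\nu n\lesssim n/R$.

\medskip\noindent\emph{Step 4: nearby terms are controlled by a shell.} Let $Z=\Gamma_{r+2\ell}\setminus\Gamma_r$. Lemma \ref{Local}(i), \eqref{Tail} and \eqref{Reset} give
\[
\se''(\Gamma_{r+\ell})\lesssim(\sv'+\sw')(Z)+n/R\lesssim(\sv'+\se')(Z^\ell)+n/R .
\]
The set $Z^\ell$ lies in $\Gamma_{r+3\ell}\setminus\Gamma_{r-\ell}\subset\Gamma_R\setminus\Gamma_\ell$. So \eqref{vBound} and \eqref{Far} apply, and
\begin{equation}\label{Near}
\se''(\Gamma_{r+\ell})\lesssim\se(\Gamma_{r+4\ell}\setminus\Gamma_{r-2\ell})+n/R .
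\end{equation}

\medskip\noindent\emph{Step 5: the contradiction.} By \eqref{Measure} and \eqref{Osc}, passing from $\rho$ to $\rho''$ increases $\la K\ra-\beta^{-1}S$ by at most
\[
a\,\sv'(Y)+\beta^{-1}|Y|\ln4\lesssim n/R .
\]
Combining this with Lemma \ref{SOS}, \eqref{TiltWeak} and Steps 3 and 4, we get
\[
0\le\Delta(\rho'')\le-\se(\Gamma_{r+\ell})+\xi^C\se(\Gamma_{r+4\ell}\setminus\Gamma_{r-2\ell})+\xi^Cn/R .
\]
For large $M$, \eqref{Wall} shows that the last term is at most $\frac12\se(\Gamma_{r+\ell})$. The function $\se\ge0$ does not depend on $r$, so
\[
\se(\Gamma_{j+6\ell})\ge(1+\xi^{-C})\,\se(\Gamma_j)\qquad(\ell\le j\le R-6\ell).
\]
We iterate this $\lfloor(\ell-1)/6\rfloor$ times, starting from \eqref{Wall}, and obtain $\se(\Gamma_R)\ge\xi^{-C}e^{\ell/\xi^C}n$. But tameness gives $\se(\Gamma_R)\lesssim\ell^{2\nu}n$. These bounds are incompatible for large $M$, uniformly in $\xi\ge2$.
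\end{proof}

\subsection{Completion of the proof}

All expectations and norms now refer to $\rho_\beta$. Lemma \ref{Local}(iv) and translation invariance give $\mu_x\lesssim1$. Apply the reset of the last proof to $\rho_\beta$ with $Y=\Lambda$ and no flip. The new state has $\se''\lesssim R^{-\nu-3}$ by Lemma \ref{Local}(i). So \eqref{Var} yields
\[
\se_x\lesssim R^{-\nu-3}+a+\beta^{-1}+U+V\lesssim1/R .
\]
By Lemma \ref{Local}(ii), the norms of $A_{x\sigma}$, $B_{x\sigma}$ and $|\phi_x|-m$ are $\lesssim1/\ell$. Since $\ve_x\phi_x=\hat s_x|\phi_x|$, Proposition \ref{WeakPeierls} and Lemma \ref{Contour} imply
\begin{equation}\label{PhononOrder}
|\ve_x\la\phi_x\phi_o\ra-m^2|\lesssim1/\ell .
\end{equation}

It remains to transfer this order to the charges. Put $\tilde A_\sigma=\frac12E^{-1}A_\sigma$ and $\tilde B_\sigma=\frac12E^{-1}B_\sigma$. Their entries also have norm $\lesssim1/\ell$. We have $c_{x\sigma}=\tilde A_{x\sigma}+\tilde B_{x\sigma}^*$ and $\{c_{x\sigma}^*,\tilde B_{x\sigma}^*\}=\frac12-\frac{\phi_x}{4\lambda}$. Hence
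\[
\frac{\zeta_x}{2\lambda}=q_x+\frac{\phi_x}{2\lambda}=\sum_\sigma\big(c_{x\sigma}^*\tilde A_{x\sigma}-\tilde B_{x\sigma}^*c_{x\sigma}^*\big).
\]
Let $y\neq x$. Then $[\tilde A_{x\sigma},\phi_y]=0$, and $[\tilde A_{x\sigma},q_y]=\frac12(E^{-1}h)_{xy}c_{y\sigma}$ has norm $\lesssim e^{-d(x,y)/\xi^C}$. Commuting $\tilde A_{x\sigma}$ to the right and using the Schwarz inequality, we find
\[
|\la\zeta_xq_y\ra|+|\la\zeta_x\phi_y\ra|\lesssim1/\ell\qquad\text{if }d(x,y)\ge\ell .
\]
Finally,
\[
q_xq_o-\frac{\phi_x\phi_o}{4\lambda^2}=\frac{\zeta_xq_o}{2\lambda}-\frac{\zeta_o\phi_x}{4\lambda^2}.
\]
With \eqref{PhononOrder}, this gives $|\ve_x\la q_xq_o\ra-(m/2\lambda)^2|\le\xi^{C-M}$ for $d(x,o)\ge\ell$. We have $m/(2\lambda)\ge1/(2\xi)$, and $m$ converges to the solution of \eqref{Gap}. Theorem \ref{Weak} follows on taking $M$, and then $L$, large. \qed

\appendix

\section{Proof of Lemma \ref{Contour}}\label{AppContour}

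Link two bonds if they have endpoints at distance at most $2R+1$. This splits $\partial\hat s$ into clusters. The $R$-neighborhood of a cluster is connected and contains no endpoint of another cluster. Each plaquette contains an even number of bonds of each cluster. At most $(2R)^{Cn}$ linked sets of $n$ bonds contain a given bond.

Call a cluster $\gamma$ \emph{small} if its endpoints fit into a cube of side $L/4$, and \emph{large} otherwise. A small cluster lifts to $\mathbb Z^\nu$. By the plaquette condition, it equals $\partial s^\gamma$ for some configuration $s^\gamma$. Since $\nu\ge2$, we can take $s^\gamma=1$ outside the smallest box containing $\gamma$. On the $R$-neighborhood of $\gamma$ we have $\hat s=s^\gamma$ or $\hat s=-s^\gamma$. So a given small cluster occurs with probability at most $2e^{-\theta|\gamma|}$.

Put $s=\hat s\prod_{\gamma\text{ small}}s^\gamma$. Then $\partial s$ is the union of the large clusters. The $R$-neighborhood of a large cluster is connected, avoids each small $\gamma$, and is not contained in the box of $\gamma$. So $s^\gamma=1$ on it, and $\hat s=s$ there.

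A large cluster has at least $L/(CR)$ bonds, and $\partial s$ determines $s$ up to sign. By \eqref{Peierls}, the probability that a large cluster exists is at most
\[
2\Big[\exp\Big(\nu|\Lambda|\sum_{n\ge L/(CR)}(2R)^{Cn}e^{-\theta n}\Big)-1\Big],
\]
which tends to zero as $L\to\infty$.

If there is no large cluster, then $s$ is constant. In that case $\hat s_x\ne\hat s_o$ forces $s^\gamma=-1$ at $x$ or at $o$ for some small $\gamma$. Such a $\gamma$ lies within distance $CR|\gamma|$ of that site. The total probability is at most
\[
\sum_{n\ge1}(CRn)^\nu(2R)^{Cn}e^{-\theta n}\le\tfrac12e^{-\theta/2},
\]
provided that $\theta/\ln(2R)$ is large enough. \qed

\section{The gap equation and proof of Corollary \ref{Holstein}}\label{AppGap}

Let $I(m)$ be the integral in \eqref{Gap}. Let $F(r)$ be the normalized measure of $\{k:|\hat\hop(k)|\le r\}$. For $0<r\le t$ we have $F(r)\ge r/(Ct)$, because $\sum_j\cos k_j$ has a regular zero. For $\nu=2$, the identity
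\[
\cos k_1+\cos k_2=2\cos\tfrac{k_1+k_2}2\cos\tfrac{k_1-k_2}2
\]
gives $F(r)\ge r\ln(t/r)/(Ct)$. Thus, for $m<t$,
\[
I(m)=\int_0^\infty\frac{rF(r)\,dr}{(r^2+m^2)^{3/2}}\ge2^{-3/2}\int_m^t\frac{F(r)}{r^2}\,dr\ge\frac1{Ct}\Big(\ln\frac tm\Big)^{1/\alpha}.
\]
Also, $I$ is continuous and strictly decreasing, and $I(m)\le1/m$. Hence \eqref{Gap} has a unique solution, $m\le2\lambda$, and
\begin{equation}\label{XiBound}
\xi\le2(1+\lambda/t)\,e^{C(t/\lambda)^\alpha}.
\end{equation}

Now let $U=V=0$, so that $D=\lambda$ and $J=t^2/\lambda$. Take $\delta=1/2$ in both theorems, and let the constant in the corollary be large. If $t\le\eta\lambda$, then Theorem \ref{Strong}(b) applies, and $m\le2\lambda$ gives the claim. If $t>\eta\lambda$, then \eqref{XiBound} gives $\xi\le Ce^{C(t/\lambda)^\alpha}$, and Theorem \ref{Weak} applies. \qed

\end{document}
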